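\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Noncommutative polynomial ergodic theorems]{Failure of the noncommutative Wiener--Wintner and Furstenberg--Weiss theorems along polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two basic theorems on polynomial ergodic averages are false for von Neumann algebras, even for bounded operators and mixing automorphisms of $\mathrm{II}_1$ factors. Let $d$ be large, and let $P$ be either $n^d$ or a generic integer polynomial of degree $d$. We construct a mixing system in which no large projection makes the averages $\frac1N\sum\lambda^nT^{P(n)}(x)$ converge simultaneously for almost all $\lambda\in\T$. We also construct one in which the bilinear averages $\frac1N\sum T^n(y)T^{P(n)}(x)$ have no weak limit. Thus the theorems of Bergelson, Host--Kra, Leibman and Krause--Mirek--Tao have no noncommutative analogue, already for two operators.

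The main difficulty is to produce exact identities such as $T^{P(n)}(x)=xw^n$ without destroying mixing. We obtain them from an identity between quadratic birational maps of the plane, followed by a Dehn filling of the group that these maps generate.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a measure preserving transformation of a probability space, and let $f$ be integrable. The theorem of Wiener and Wintner \cite{WW} provides a single null set outside which the averages $\frac1N\sum_{n=1}^N\lambda^nT^nf$ converge for every $\lambda$ in the unit circle $\T$. Bourgain \cite{Bo} proved that, for $f\in L_p$ with $p>1$, Birkhoff's theorem remains true when the time $n$ is replaced by an integer polynomial $P(n)$.

In the classical theory, polynomial times can be combined with weights and with products. Suppose that $T$ is weakly mixing, $\deg P\ge2$, and $f,g$ are bounded. Bergelson \cite{Be} showed that
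\begin{equation}\label{eq:pet}
\frac1N\sum_{n=1}^NT^ng\cdot T^{P(n)}f\longrightarrow\int g\int f\qquad\text{in }L_2 .
\end{equation}
His theorem also covers the pairs $P(n+h),P(n)$ with $h\geq 1$. Together with van der Corput's inequality, it therefore gives
\begin{equation}\label{eq:cww}
\Big\|\sup_{\lambda\in\T}\Big|\frac1N\sum_{n=1}^N\lambda^nT^{P(n)}f\Big|\,\Big\|_2\longrightarrow0\qquad\text{if }\int f=0 .
\end{equation}
The averages in \eqref{eq:pet} converge in $L_2$ in every system, by Furstenberg and Weiss \cite{FW} for $P(n)=n^2$ and by Host and Kra \cite{HK} and Leibman \cite{Le} in general. Krause, Mirek and Tao \cite{KMT} proved that they converge almost everywhere.

\medskip

Noncommutative individual ergodic theory rests on the work of Lance \cite{La}, Yeadon \cite{Ye}, and Junge and Xu \cite{JX}. Each of the three ingredients above has been carried over to it separately. For weights, Litvinov \cite{Li} proved a Wiener--Wintner theorem, and Hong and Sun \cite{HS} obtained multi-parameter and uniform versions; see also \cite{OB,BKH}. For polynomial times, Bourgain's theorem was extended in the series of papers \cite{CHW,HW,HLRW}. For products, Austin, Eisner and Tao \cite{AET} proved that $\frac1N\sum T^n(y)T^{2n}(x)$ converges in $L_2$ in every ergodic system, and gave counterexamples with three or more operators.

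It is natural to expect that these results can be combined as in \eqref{eq:pet} and \eqref{eq:cww}. The purpose of this paper is to show that they cannot.

We first fix the notation. A \emph{system} is a von Neumann algebra $\M$ with a normal faithful tracial state $\tau$ and a trace preserving action $(T_g)$ of a countable abelian group $G$. It is \emph{mixing} if $\tau(yT_g(x))\to\tau(y)\tau(x)$ as $g\to\infty$, for all $x,y\in\M$. Unless stated otherwise, $G=\Z$ and $T=T_1$. A \emph{Haar unitary} is a unitary $w$ with $\tau(w^n)=0$ for all $n\ne0$. We write $\N=\{1,2,\dots\}$ and
\[
M_N(x,\lambda)=\frac1N\sum_{n=1}^N\lambda^nT^{P(n)}(x).
\]
The following is the bilateral notion of \cite{Li,HS}, taken along $P$.

\begin{defi}
A system has the \emph{Wiener--Wintner property along $P$} if, for every $x\in\M$ and $\varepsilon>0$, there is a projection $e$ with $\tau(e^\perp)\le\varepsilon$ such that $eM_N(x,\lambda)e$ converges in $\M$ for all $\lambda\in\T$.
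\end{defi}

Ergodic systems have this property along $P(n)=n$. In Section 5 we produce an absolute constant $d_0$ and, for each $d\ge d_0$, a nonzero polynomial $\Delta_d$ in $d+1$ variables. An integer polynomial of degree $d$ is called \emph{generic} if $\Delta_d$ does not vanish at its coefficient vector. We can now state the main results.

\begin{thm}\label{th:1}
Let $d\ge d_0$, and let $P$ be $n^d$ or a generic polynomial of degree $d$. There are a mixing system on a $\mathrm{II}_1$ factor, Haar unitaries $x,w$, and a set $A\subset\N$ of lower density $\delta>0$ such that
\begin{equation}\label{eq:eigen}
T^{P(n)}(x)=xw^n\qquad(n\in A).
\end{equation}
If $P$ is generic, then $\delta=1$. Every projection $e\in\M$ satisfies
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}\int_\T\|eM_N(x,\lambda)e\|_\infty\,d\lambda\ \ge\ \delta-2\tau(e^\perp)^{1/2}.
\end{equation}
If $\tau(e^\perp)<\delta^2/4$, then $eM_N(x,\lambda)e$ diverges in $\M$ for a set of $\lambda$ of positive measure. In particular, the Wiener--Wintner property along $P$ fails.
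\end{thm}

In a commutative weakly mixing system, \eqref{eq:cww} and Egorov's theorem give $\sup_\lambda\|M_{N}(x,\lambda)e\|_\infty\to0$ along a subsequence, with $\tau(e^\perp)$ as small as we wish. Inequality \eqref{eq:lower} rules out even this.

\begin{thm}\label{th:2}
Let $P$ be as in Theorem \ref{th:1}. There is a set $A_0\subset\N$ of positive lower density, and of density one if $P$ is generic, with the following property. For every nonempty $A\subset A_0$, there are a mixing system on a $\mathrm{II}_1$ factor and Haar unitaries $x,y$ such that
\begin{equation}\label{eq:corr}
\tau\big((yx)^*\,T^n(y)\,T^{P(n)}(x)\big)=1_A(n)\qquad(n\in\N).
\end{equation}
For a suitable $A$, the averages $\frac1N\sum_{n=1}^NT^n(y)T^{P(n)}(x)$ converge neither weakly, nor in $L_2$, nor bilaterally almost uniformly.
\end{thm}

For generic $P$ and $A=A_0$, these averages converge in operator norm to the unitary $yx$, whereas \eqref{eq:pet} predicts the limit $0$.

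In the multi-parameter setting there is an explicit example, which needs no arithmetic input. Throughout the paper,
\[
k=1100 .
\]

\begin{thm}\label{th:3}
There are a mixing $\Z^k$-system on a $\mathrm{II}_1$ factor and Haar unitaries $x,w$ such that $T_{(n,n^2,\dots,n^k)}(x)=xw^n$ for all $n\in\N$. Hence \eqref{eq:lower} holds, with $\delta=1$, for the averages along this curve.
\end{thm}

As in \cite{AET}, our algebras are group von Neumann algebras, so the task is to build a group with prescribed relations. The short relations in \eqref{eq:eigen} overlap heavily, and it is not clear that they do not force a collapse. We get around this by solving them first in the plane Cremona group. There we find two commuting families $(U_n)$, $(V_n)$ and a map $u$ with $V_n=u^nU_n$. It remains to impose on the $U_n$ and the $V_n$ the linear relations satisfied by the numbers $P(n)$. On a suitable set $A$ all of these are long, and they can be imposed by a Dehn filling.

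Several ideas come from other work. The use of the hyperbolic geometry of the intersection form to construct quotients of Cremona groups is due to Cantat and Lamy \cite{CL}. Quotients that distinguish de Jonqui\`eres maps of high degree appear, by another method, in \cite{BLZ}. Lemma \ref{lem:noether} is a form of the classical Noether--Fano inequality. Lemma \ref{lem:wind} adapts the windmill argument of Dahmani, Guirardel and Osin \cite{DGO}, in the spirit of the projection complexes of \cite{BBF,CMM}. Section 5 combines the determinant method with the exclusion of curves of low degree, as Salberger and Wooley \cite{SW} did for sums of powers.

Some cases remain undecided. We do not compute $d_0$, and we say nothing about small degrees or about non-generic polynomials other than $n^d$. We also do not know whether such examples exist on the hyperfinite factor.

\section{Preliminaries}

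\subsection{Systems associated with groups}
The elements of a countable group $\Gamma$ form an orthonormal basis of $L_2(L\Gamma)$, and those of infinite order are Haar unitaries. Call an action of an infinite group $G$ by automorphisms of $\Gamma$ \emph{free} if every element of $\Gamma\setminus\{1\}$ has trivial stabilizer. A free action induces a mixing system on $L\Gamma$, since mixing can be checked on group elements.

We may replace $\Gamma\ne\{1\}$ by its free product with the free group on the set $G$, on which $G$ acts by translating the generators. The action stays free, and all nontrivial conjugacy classes become infinite. So we can always arrange that the algebra is a $\mathrm{II}_1$ factor.

\subsection{Pencils and their intersection numbers}
A \emph{pencil} is a subfield $\C(\phi)$ of $\C(s,t)$, where $\phi$ is a coordinate of some birational map of the plane. Its members are the rational curves $\phi=\mathrm{const}$. A birational map $g$ acts on pencils by $\C(\phi)\mapsto\C(\phi\circ g^{-1})$.

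For pencils $a=\C(\phi)$ and $b=\C(\psi)$, let $a\cdot b$ be the number of preimages of a general point under $(\phi,\psi)$. This number is invariant under birational maps. It is zero if $a=b$. Otherwise it is a positive integer, because a pencil is algebraically closed in $\C(s,t)$. For $a,b\ne c$, put
\[
\rho_c(a,b)=\Big(\frac{a\cdot b}{(a\cdot c)(b\cdot c)}\Big)^{1/2}.
\]

\begin{lem}\label{lem:rho}
\begin{enumerate}
\item[(i)] $\rho_c$ is a metric on the set of pencils other than $c$.
\item[(ii)] If $a,b,c$ are distinct, then $\rho_c(a,b)\rho_a(c,b)\le1$.
\item[(iii)] If $a\cdot b\le a\cdot c$, then $\rho_c(a,b)\le1$.
\item[(iv)] If $\rho_c(a,b)>2$, $\rho_{c'}(a,b)>2$ and $a\cdot c=a\cdot c'$, then $c=c'$.
\end{enumerate}
\end{lem}

\begin{proof}
Any finite set of pencils is resolved on one smooth projective surface, where $a\cdot b$ is the intersection number of the fibre classes. By the Hodge index theorem, the intersection form is negative semidefinite on $c^\perp$. Now (i) follows from
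\[
\rho_c(a,b)^2=-\frac12\Big(\frac a{a\cdot c}-\frac b{b\cdot c}\Big)^2 .
\]
The product in (ii) equals $1/(a\cdot c)$, and (iii) is immediate. For (iv), suppose that $c\ne c'$. Then $\rho_c(a,c')\le1$ by (iii), so $\rho_c(b,c')>1$. By (iii) again, $b\cdot c'>b\cdot c$. The opposite inequality holds by symmetry, which is absurd.
\end{proof}

\begin{lem}\label{lem:noether}
For distinct pencils $a,b$, there is a pencil $b_0$ with $a\cdot b_0=1$ and $\rho_a(b,b_0)^2\le3/2$.
\end{lem}

\begin{proof}
Consider the birational models $X$ of the plane that are Hirzebruch surfaces ruled by $a$. Let $F$ be the fibre class, let $D\subset X$ be a general member of $b$, and put $\mu=a\cdot b$. Write $D\equiv-\frac\mu2K_X+\kappa F$ with $\kappa\in\frac12\Z$. Let $m_i$ be the multiplicities of the base points of $b$, including infinitely near ones. After these are blown up, $D$ becomes a smooth rational curve of square zero. Hence
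\[
2\mu^2+2\kappa\mu=\sum m_i^2,\qquad 4\mu+2\kappa=2+\sum m_i .
\]
In particular $\kappa\ge-\mu$, so we may choose $X$ with $\kappa$ minimal.

An elementary transformation at a point of multiplicity $m$ replaces $\kappa$ by $\kappa+\mu/2-m$. Thus $m_i\le\mu/2$ for all $i$. The two equations now give $2\mu^2+2\kappa\mu\le\frac\mu2(4\mu+2\kappa-2)$, that is, $\kappa\le-1$.

Let $X=\mathbb F_j$, and let $\sigma$ be a section with $\sigma^2=-j$. Then $0\le D\cdot\sigma=\mu(2-j)/2+\kappa$, so $j\le1$. If $j=0$, let $b_0$ be the second ruling; then $b\cdot b_0=D\cdot\sigma<\mu$. If $j=1$, let $b_0$ consist of the curves of $|\sigma+F|$ through a general point; then $b\cdot b_0=D\cdot(\sigma+F)<3\mu/2$.
\end{proof}

Put
\[
p_1=\C(s),\qquad p_2=\C(t),\qquad p_3=\C(s/t),\qquad\theta=\frac1t-\frac1s .
\]
For $f\in\C(s)^*$, let $J_f$ be the birational map that preserves $s$ and multiplies $\theta$ by $f(s)$. These maps commute with each other.

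\begin{lem}\label{lem:disp}
For every pencil $b\ne p_1$,
\[
\rho_{p_1}(b,J_fb)\ge\sqrt{\deg f}-\sqrt6 .
\]
If $f$ is not constant, then $p_1$ is the only pencil fixed by $J_f$.
\end{lem}

\begin{proof}
Take $b_0=\C(\psi)$ from Lemma \ref{lem:noether} with $a=p_1$, so that $\C(s,\psi)=\C(s,t)$. Then $\psi\circ J_f=(f_1\psi+f_2)/(f_3\psi+f_4)$ for some polynomials $f_i\in\C[s]$ without a common factor, and $b_0\cdot J_fb_0=\max_i\deg f_i$.

The matrix $(f_i)$ is conjugate to $\mathrm{diag}(f,1)$ in $\mathrm{PGL}_2(\C(s))$. Therefore
\[
\frac{(f_1+f_4)^2}{f_1f_4-f_2f_3}=\frac{(f+1)^2}{f},
\]
and comparing degrees gives $\max_i\deg f_i\ge\deg f$. So $\rho_{p_1}(b_0,J_fb_0)\ge\sqrt{\deg f}$, and the triangle inequality proves the estimate. Applying it to the powers of $f$ proves the last assertion.
\end{proof}

\subsection{Independent families}

\begin{defi}
A family $(\alpha_n)_{n\in A}$ in an abelian group is \emph{$k$-independent} if $\sum c_n\alpha_n\ne0$ for every nonzero, finitely supported family of integers $(c_n)$ with $\sum c_n^+\le k$ and $\sum c_n^-\le k$.
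\end{defi}

The next proposition is proved in Section 5.

\begin{prop}\label{prop:arith}
Let $P$ be as in Theorem \ref{th:1}. There is a set $A_0\subset\N$ of positive lower density such that $(P(n))_{n\in A_0}$ and $(P(n)-n)_{n\in A_0}$ are both $k$-independent. If $P$ is generic, then $A_0$ can be taken of density one.
\end{prop}

\section{Proof of Theorems \ref{th:1} and \ref{th:3}}

One construction serves all three theorems. Fix a countable abelian group $G$, an element $\gamma\in G$ that is zero or of infinite order, and a nonempty set $A\subset\N$. Fix also two $k$-independent families $(\alpha_n)_{n\in A}$ and $(\beta_n)_{n\in A}$ in $G$ with
\[
\beta_n=\alpha_n+n\gamma .
\]
We will take $\gamma=0$ for Theorems \ref{th:1} and \ref{th:3}, and $\gamma\ne0$ for Theorem \ref{th:2}.

\subsection{A group of birational maps}
For $n\in\N$, define
\[
U_n(s,t)=\Big(s,\ t\,\frac{1-ns}{1-nt}\Big),\qquad V_n(s,t)=\Big(s\,\frac{1-nt}{1-ns},\ t\Big),\qquad u(s,t)=\frac{(s,t)}{1-(s-t)} .
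\]
We have $U_n=J_{1/(1-ns)}$, and $V_n$ is conjugate to $U_n$ by the exchange of $s$ and $t$. So the $U_n$ commute with each other, and so do the $V_n$. Moreover, $u^n(s,t)=(s,t)/(1-n(s-t))$. If $(s,t')=U_n(s,t)$, then $1-n(s-t')=(1-ns)/(1-nt)$. This gives the basic identity
\begin{equation}\label{eq:key}
V_n=u^n\circ U_n .
\end{equation}

Let $H$ be the group generated by $u$ and the $U_n$ with $n\in A$. The generators and their inverses have the following properties, and hence so does every $g\in H$:
\begin{itemize}
\item $g$ is regular at the origin, is tangent to the identity there, and has integer Taylor coefficients;
\item near the origin, $g$ preserves the lines $s=0$ and $t=0$ and fixes the diagonal $s=t$ pointwise.
\end{itemize}
We obtain two homomorphisms. Let $\chi(g)\in\C(s)^*$ be the restriction of $(\theta\circ g)/\theta$ to the diagonal. Let $\nu(g)\in\Z$ be the coefficient of $s^2$ in the first component of $g$. Then
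\begin{gather*}
\chi(U_n)=\chi(V_n)=(1-ns)^{-1},\qquad\chi(u)=1,\\
\nu(U_n)=0,\qquad\nu(V_n)=n,\qquad\nu(u)=1 .
\end{gather*}
Let $\CC$ be the union of the $H$-orbits of $p_1,p_2,p_3$. Write $H_c$ for the stabilizer of $c\in\CC$, and $H_i=H_{p_i}$.

\begin{lem}\label{lem:stab}
We have $H_1=\langle U_n:n\in A\rangle$, $H_2=\langle V_n:n\in A\rangle$ and $H_3=\langle u\rangle$. The three orbits are distinct, and $H_c\cap H_{c'}=\{1\}$ for distinct $c,c'\in\CC$.
\end{lem}

\begin{proof}
Let $g\in H_1$. Since $g$ fixes the diagonal pointwise, $s\circ g=s$. On a general line $s=\mathrm{const}$, the map $g$ is a M\"obius transformation fixing $t=0$ and $t=s$. Hence $g=J_f$ for some $f$, and $f=\chi(g)$. As $\chi(H)$ is generated by the $1-ns$ with $n\in A$, this determines $H_1$. The same argument applies to $H_2$.

Let $g\in H_3$. Being tangent to the identity, $g$ preserves each general line through the origin. It acts there by a M\"obius transformation with derivative $1$ at the origin. Thus $g(s,t)=(s,t)/(1-\ell)$, where $\ell$ is a rational function homogeneous of degree one. Both components of $g$ are regular at the origin, so $1/(1-\ell)$ is regular there, with value $1$. Therefore $\ell$ is regular at the origin, and hence linear. It vanishes on the diagonal, so $\ell=\nu(g)(s-t)$ and $g=u^{\nu(g)}$.

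The groups $H_1,H_2,H_3$ have different images under $(\chi,\nu)$. They are therefore not conjugate, and the orbits are distinct.

By Lemma \ref{lem:disp}, a nontrivial element of $H_1$ or $H_2$ fixes only one pencil. The field of rational invariants of a nontrivial element of $H_3$ is $p_3$. So an element that stabilizes two pencils in the orbit of $p_3$ is trivial as well.
\end{proof}

\subsection{Dehn filling}
Define a homomorphism $\pi:H\to G$ by
\[
\pi(g)=\sum c_n\alpha_n+\nu(g)\gamma\qquad\text{if }\chi(g)=\prod(1-ns)^{-c_n}.
\]
Then $\pi(U_n)=\alpha_n$, $\pi(V_n)=\beta_n$ and $\pi(u)=\gamma$. Put $K_c=H_c\cap\ker\pi$ if $c$ is in the orbit of $p_1$ or $p_2$, and $K_c=\{1\}$ otherwise. We have $gK_cg^{-1}=K_{gc}$, so the $K_c$ generate a normal subgroup $\NN$ of $H$.

The degree of $\prod(1-ns)^{-c_n}$ is $\max(\sum c_n^+,\sum c_n^-)$, and $\sqrt k-\sqrt6>30$. Hence $k$-independence and Lemma \ref{lem:disp} give
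\begin{equation}\label{eq:spin}
\rho_c(b,rb)\ge30\qquad\text{for all }b\ne c\text{ and }r\in K_c\setminus\{1\}.
\end{equation}
In the rest of this subsection, all pencils belong to $\CC$, and $\diam_c$ denotes the diameter for $\rho_c$.

\begin{lem}\label{lem:wind}
Let $o\in\CC$ and $g\in\NN\setminus K_o$. Then $go\ne o$, and there are $c\notin\{o,go\}$ and $r\in K_c\setminus\{1\}$ with $\rho_c(ro,go)\le12$.
\end{lem}

\begin{proof}
We construct sets $\{o\}=W_0\subset W_1\subset\cdots$ and groups $\NN_j=\langle K_c:c\in W_j\rangle$ such that $W_j$ is $\NN_j$-invariant and
\begin{equation}\label{eq:W}
W_j\supset\{c:c\cdot o\le j\},\qquad\diam_qW_j\le7\quad\text{for all }q\notin W_j .
\end{equation}
Suppose that $W=W_j$ has been constructed.

\smallskip
Step 1. Let $S$ be the set of $c\notin W$ such that $\rho_q(c,W)\le2$ for every $q\notin W\cup\{c\}$. Put $Y=W\cup S$. Both $S$ and $Y$ are $\NN_j$-invariant. If $c\notin W$ and $c\cdot o=j+1$, then $\rho_q(c,o)\le1$ for all $q\notin W\cup\{c\}$, by Lemma \ref{lem:rho}(iii). So $Y$ contains every $c$ with $c\cdot o\le j+1$.

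Suppose that $c\notin W$ and $\diam_cW>1$. For each $q\notin W\cup\{c\}$, some $z\in W$ has $\rho_c(q,z)>1/2$, and then $\rho_q(c,z)<2$ by Lemma \ref{lem:rho}(ii). Thus $c\in S$. It follows that
\begin{equation}\label{eq:Y}
\diam_qY\le5\quad(q\notin Y),\qquad\diam_c(Y\setminus\{c\})\le11\quad(c\in S).
\end{equation}
Let $\NN_{j+1}$ be generated by the $K_c$ with $c\in Y$, and put $W_{j+1}=\NN_{j+1}Y$. Only the diameter bound in \eqref{eq:W} remains to be checked.

\smallskip
Step 2. Every element of $\NN_{j+1}$ can be written as
\begin{equation}\label{eq:word}
r_1\cdots r_mg_0,\qquad g_0\in\NN_j,\quad r_i\in K_{c_i}\setminus\{1\},\quad c_i\in S,\quad c_i\ne c_{i+1}.
\end{equation}
Suppose that $m\ge1$. Put $Y_i=r_1\cdots r_iY$ and $z_i=r_1\cdots r_ic_i$, so that $z_i\in Y_{i-1}\cap Y_i$ for $1\le i\le m$. Take any $z_0\in Y_0\setminus\{z_1\}$ and $z_{m+1}\in Y_m\setminus\{z_m\}$. Consecutive $z_i$ are distinct. By \eqref{eq:spin} and \eqref{eq:Y},
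\[
\rho_{z_i}(z_{i-1},z_{i+1})\ge19\qquad(1\le i\le m).
\]

We claim that $z_i\ne z_0$ and $\rho_{z_i}(z_0,z_{i-1})\le1$ for $1\le i\le m$. This is clear for $i=1$. If it holds for $i$, then $\rho_{z_i}(z_0,z_{i+1})\ge18$, and Lemma \ref{lem:rho}(ii) gives it for $i+1$. The same argument works from the other end. Hence, for $1\le i\le m$, we have $z_i\notin\{z_0,z_{m+1}\}$ and
\begin{equation}\label{eq:chain}
\rho_{z_i}(z_{i+1},z_{m+1})\le1,\qquad\rho_{z_i}(z_0,z_{m+1})\ge17 .
\end{equation}

\smallskip
Step 3. Let $q\notin W_{j+1}$ and $z,z'\in W_{j+1}$. After translating all three by an element of $\NN_{j+1}$, we may assume that $z\in Y_0$ and $z'\in Y_m$, with $m$ as small as possible. If $m=0$, then $\rho_q(z,z')\le5$. Otherwise minimality gives $z\ne z_1$ and $z'\ne z_m$, so we can take $z_0=z$ and $z_{m+1}=z'$.

For $1\le i\le m$, one of $\rho_{z_i}(z,q)$ and $\rho_{z_i}(z',q)$ exceeds $1$, by \eqref{eq:chain}. So $\rho_q(z_i,z)\le1$ or $\rho_q(z_i,z')\le1$. The first alternative holds for $i=0$ and the second for $i=m+1$. Thus for some $i$ we have both $\rho_q(z_i,z)\le1$ and $\rho_q(z_{i+1},z')\le1$. Since $z_i,z_{i+1}\in Y_i$, we get $\rho_q(z,z')\le1+5+1$. This completes the construction.

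\smallskip
Step 4. The $W_j$ exhaust $\CC$, and $\NN_0=K_o$. So $g\in\NN_{j+1}\setminus\NN_j$ for some $j$. Write $g$ as in \eqref{eq:word}; then $m\ge1$. Since $o$ and $g_0o$ lie in $W_j$, which is disjoint from $S$, we can take $z_0=o$ and $z_{m+1}=go$. By \eqref{eq:chain}, $go\ne o$ and $\rho_{c_1}(z_2,go)\le1$. Both $r_1o$ and $z_2$ lie in $Y_1\setminus\{c_1\}$, so $\rho_{c_1}(r_1o,z_2)\le11$. Take $c=c_1$ and $r=r_1$.
\end{proof}

Call $b$ \emph{$a$-minimal} if $b\notin\NN a$ and $a\cdot b\le a\cdot gb$ for all $g\in\NN$. Every $\NN$-orbit other than $\NN a$ contains such a pencil.

\begin{lem}\label{lem:min}
Let $b,b'$ be $a$-minimal pencils in the same $\NN$-orbit. After replacing $b'$ by a suitable element of $K_ab'$, either $b'=b$, or there is $c\notin\{a,b,b'\}$ with $\rho_c(a,b)\ge3$ and $\rho_c(a,b')\ge3$.
\end{lem}

\begin{proof}
Choose $b'$ in its $K_a$-orbit so that $b\cdot b'$ is minimal, and suppose that $b'\ne b$. Lemma \ref{lem:wind} gives $c\notin\{b,b'\}$ and $r\in K_c\setminus\{1\}$ with
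\[
\rho_c(rb,b')=\rho_c(b,r^{-1}b')\le12 .
\]
By \eqref{eq:spin}, $\rho_c(b,b')\ge18$. Hence $b\cdot r^{-1}b'<b\cdot b'$, and so $c\ne a$.

Since $b$ is $a$-minimal, $\rho_c(a,b)\le\rho_c(a,rb)$. With \eqref{eq:spin} this gives $\rho_c(a,rb)\ge15$, and therefore $\rho_c(a,b')\ge3$. In the same way $\rho_c(a,r^{-1}b')\ge15$, and therefore $\rho_c(a,b)\ge3$.
\end{proof}

Put $\bar H=H/\NN$, and let a bar denote images in $\bar H$.

\begin{prop}\label{prop:fill}
The stabilizer of $\NN a$ in $\bar H$ is $\bar H_a\cong H_a/K_a$. No nontrivial element of $\bar H$ fixes two distinct points of $\CC/\NN$.
\end{prop}

\begin{proof}
Lemma \ref{lem:wind} shows that $H_a\cap\NN=K_a$, which is the first assertion.

Suppose that $g\in H_a$ fixes $\NN b\ne\NN a$. We may take $b$ to be $a$-minimal, and then $gb$ is $a$-minimal too. Apply Lemma \ref{lem:min} to $b$ and $gb$, multiplying $g$ by an element of $K_a$ if necessary. Either $gb=b$, or there is $c\ne a$ with $\rho_c(a,b)\ge3$ and $\rho_{g^{-1}c}(a,b)\ge3$. In the latter case $a\cdot g^{-1}c=a\cdot c$, so $gc=c$ by Lemma \ref{lem:rho}(iv). In both cases $g$ fixes two pencils, and $g=1$ by Lemma \ref{lem:stab}.
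\end{proof}

\subsection{The dynamical system}
The homomorphism $\pi$ descends to $\bar H$. It is injective on $\bar H_1$ and on $\bar H_2$, and also on $\bar H_3$ if $\gamma\ne0$. Let $\Lambda$ be the group generated by $\bar H$, a multiplicative copy $[G]=\{[g]:g\in G\}$ of $G$, and letters $x,y$, subject to
\begin{equation}\label{eq:rel}
\begin{aligned}
h&=[\pi(h)] &&(h\in\bar H_1),\\
h&=x[\pi(h)]x^{-1} &&(h\in\bar H_2),\\
h&=y^{-1}[\pi(h)]y &&(h\in\bar H_3).
\end{aligned}
\end{equation}
If $\gamma=0$, the letter $y$ and the third line are omitted.

This is the fundamental group of a graph of groups with two vertices and two or three edges. By Bass--Serre theory \cite{Se}, the groups $\bar H$ and $[G]$ embed in $\Lambda$, the letters have infinite order, and $\Lambda$ acts on a bipartite tree. This tree has a vertex $v$ with stabilizer $\bar H$, which is adjacent to a vertex $v_1$ with stabilizer $[G]$ and to $v_2=xv_1$. The edges at $v$ correspond $\bar H$-equivariantly to the points of two or three of the orbits in $\CC/\NN$. Under this correspondence, the edge from $v$ to $v_i$ is $\NN p_i$ for $i=1,2$.

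Extend $\pi$ to $\Lambda$ by $\pi([g])=g$ and $\pi(x)=\pi(y)=0$. Let $\Gamma$ be the kernel of this extension, and let $G$ act on $\Gamma$ by $T_g(z)=[g]z[g]^{-1}$.

\begin{prop}\label{prop:system}
The action of $G$ on $\Gamma$ is free. If $\gamma=0$, then $w=x^{-1}\bar u^{-1}x$ belongs to $\Gamma$, has infinite order, and satisfies
\[
T_{\beta_n}(x)=xw^n\qquad(n\in A).
\]
If $\gamma\ne0$, then
\[
T_{n\gamma}(y)\,T_{\beta_n}(x)=yx\qquad(n\in A).
\]
\end{prop}

\begin{proof}
Suppose that $[g]$ commutes with some $z\in\Gamma\setminus\{1\}$. Since $z\notin[G]$, the vertices $v_1$ and $zv_1$ are distinct. The element $[g]$ fixes both, and hence fixes the path between them. So a conjugate of $[g]$ fixes two edges at $v$, and $g=0$ by Proposition \ref{prop:fill}.

By \eqref{eq:key} and \eqref{eq:rel}, we have $x[\beta_n]x^{-1}=\bar u^n[\alpha_n]$ for $n\in A$. Equivalently,
\[
x\,T_{\beta_n}(x)^{-1}=\bar u^n[n\gamma]^{-1}.
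\]
If $\gamma=0$, this is the first identity. In that case $\pi(u)=0$, and $\bar u$ has infinite order because $K_{p_3}=\{1\}$. If $\gamma\ne0$, the right-hand side equals $y^{-1}T_{n\gamma}(y)$, which gives the second identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Take $G=\Z$, $\gamma=0$, $A=A_0$ from Proposition \ref{prop:arith}, and $\alpha_n=\beta_n=P(n)$. Proposition \ref{prop:system} and Section 2.1 give a mixing system on a $\mathrm{II}_1$ factor in which \eqref{eq:eigen} holds.

Fix $N$ and a projection $e$. Partition $\T$ into arcs $I_j$, choose $\lambda_j\in I_j$, and put $q_j=1_{I_j}(w^*)$ and $B_j=M_N(x,\lambda_j)$. Then $\tau(q_j)$ is the normalized length of $I_j$. As the mesh tends to zero,
\[
\sum_j\tau(q_jx^*B_jq_j)\longrightarrow\frac1N\sum_{n=1}^N\tau\big(x^*T^{P(n)}(x)w^{-n}\big)\ \ge\ \frac{|A\cap[1,N]|}N .
\]
Here the inequality holds because the trace of a group element is $0$ or $1$.

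Write $B_j=eB_je+e^\perp B_j+eB_je^\perp$. Since $\|B_j\|_\infty\le1$,
\[
|\tau(q_jx^*B_jq_j)|\le\|eB_je\|_\infty\,\tau(q_j)+\big(\|q_jx^*e^\perp\|_2+\|e^\perp q_j\|_2\big)\|q_j\|_2 .
\]
By the Cauchy--Schwarz inequality, the last terms sum to at most $2\tau(e^\perp)^{1/2}$. The first terms form a Riemann sum for the integral in \eqref{eq:lower}. This proves \eqref{eq:lower}.

Apart from finitely many of them, the operators $T^{P(n)}(x)$ are orthonormal. So $\|M_N(x,\lambda)\|_2\to0$, and the only possible limit of $eM_N(x,\lambda)e$ in $\M$ is $0$. If this sequence converged for almost every $\lambda$, the integrals in \eqref{eq:lower} would tend to zero by dominated convergence. That is impossible when $\tau(e^\perp)<\delta^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
By Newton's identities, a multiset of $k$ numbers is determined by its first $k$ power sums. Padding multisets with zeros, we see that the vectors $(n,n^2,\dots,n^k)$, $n\in\N$, are $k$-independent in $\Z^k$. Apply Proposition \ref{prop:system} with $\gamma=0$ and $A=\N$. The proof of \eqref{eq:lower} is unchanged.
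\end{proof}

\section{Proof of Theorem \ref{th:2}}

Proposition \ref{prop:system} provides the required identity for $n\in A$. To obtain divergence, we must also know that it fails outside $A$. We keep the notation of Section 3 and assume that $\gamma\ne0$.

\begin{lem}\label{lem:exact}
If $n\in\N$, $g\in G$ and $T_{n\gamma}(y)T_g(x)=yx$, then $n\in A$.
\end{lem}

\begin{proof}
The hypothesis can be rewritten as $x[g]x^{-1}=\bar u^n[g-n\gamma]$. This element fixes $v_2$ and sends $v_1$ to $\bar u^nv_1$. It therefore maps the path $(v_2,v,v_1)$ to the path $(v_2,v,\bar u^nv_1)$. So it belongs to $\bar H_2$, and there is $h\in H_2$ with $\NN hp_1=\NN u^np_1$.

Identity \eqref{eq:key} holds for every $n\in\N$, so $u^np_1=V_np_1$. Both $hp_1$ and $V_np_1$ have intersection number $1$ with $p_2$, and hence are $p_2$-minimal. The second alternative of Lemma \ref{lem:min} cannot occur, since $\rho_c(p_2,b)\le1$ whenever $p_2\cdot b=1$. Thus $V_np_1=h'p_1$ for some $h'\in H_2$.

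Now $h'^{-1}V_n$ is a product of powers of the maps $V_j$, and it fixes $p_1$. By Lemma \ref{lem:disp}, with $s$ and $t$ exchanged, it is the identity. So $1-ns$ lies in the group generated by the $1-js$ with $j\in A$. This means that $n\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Let $A_0$ be given by Proposition \ref{prop:arith}, and let $A\subset A_0$ be nonempty. Take $G=\Z$, $\gamma=1$, $\alpha_n=P(n)-n$ and $\beta_n=P(n)$. By Proposition \ref{prop:system} and Lemma \ref{lem:exact}, the group elements $T^n(y)T^{P(n)}(x)$ and $yx$ are equal exactly when $n\in A$. Together with Section 2.1, this gives \eqref{eq:corr}.

The set $A=A_0\cap\bigcup_j[(2j)!,(2j+1)!)$ has lower density zero and positive upper density. For this choice, \eqref{eq:corr} shows that the averages have no weak limit. They are bounded in $\M$, so bilateral almost uniform convergence would imply convergence in $L_2$, and hence weak convergence.
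\end{proof}

\section{Independent sets of polynomial values}

It remains to prove Proposition \ref{prop:arith}. We use two known results. The first is the determinant method of Heath-Brown \cite{HB}, as extended by Broberg \cite{Br}; see also \cite{Sa}.

\begin{thm}\label{th:det}
Let $X\subset\mathbb P^r$ be a variety defined and irreducible over $\mathbb Q$, of dimension $m\ge1$ and degree $D$, and let $\varepsilon>0$. The rational points of $X$ of height at most $N$ lie on $O(N^{(m+1)D^{-1/m}+\varepsilon})$ hypersurfaces defined over $\mathbb Q$, each of degree $O(1)$ and none containing $X$. The implied constants depend only on $r$, $D$ and $\varepsilon$.
\end{thm}

The second is a weak form of the inequality of Brownawell and Masser \cite{BM} and Voloch \cite{Vo}.

\begin{thm}\label{th:abc}
Let $f_1,\dots,f_q$ be nonzero rational functions on a smooth projective complex curve of genus $g$, and let $S$ be the set of their zeros and poles. Suppose that $f_1+\dots+f_q=0$ and that no nonempty proper subsum vanishes. Then $\deg(f_i/f_j)\le q^2(|S|+2g)$ for all $i,j$.
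\end{thm}

Fix an integer $E$ with $\sum_{m=1}^{2k}(m+1)E^{-1/m}<1/2$. A \emph{small curve} is an irreducible complex curve of degree less than $E$. Its geometric genus is less than $E^2$.

\begin{lem}\label{lem:count}
Let $X\subset\mathbb P^r$ be a hypersurface over $\mathbb Q$, with $r\le2k$. Only $O_X(N^{1/2})$ rational points of $X$ of height at most $N$ lie on no small curve contained in $X$.
\end{lem}

\begin{proof}
Start with the list of $\mathbb Q$-irreducible components of $X$. If a member has positive dimension and degree less than $E$, discard it. Indeed, cutting by general hyperplanes through any one of its points yields a small curve through that point.

If a member has dimension $m\ge1$ and degree at least $E$, replace it by the components of its intersections with the hypersurfaces of Theorem \ref{th:det}. By B\'ezout's theorem, these are $O_X(N^{(m+1)E^{-1/m}+\varepsilon})$ varieties of dimension $m-1$ and degree $O_X(1)$. For $\varepsilon$ small enough, the process ends with $O_X(N^{1/2})$ points.
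\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:arith}]
There are finitely many vectors $(c_1,\dots,c_r)$ of nonzero integers with $\sum c_i^+\le k$ and $\sum c_i^-\le k$, and each has $r\le2k$. Below, $c$ ranges over these vectors. The lower bounds required of $d$ depend only on $k$ and $E$.

\smallskip
Step 1: the polynomial $n^d$. Call a solution of $\sum c_in_i^d=0$ in distinct positive integers \emph{minimal} if no nonempty proper subsum vanishes. Suppose that a minimal solution lies on a small curve in the projective hypersurface $\sum c_iX_i^d=0$. On the normalization of this curve, the functions $c_i(X_i/X_1)^d$ satisfy the hypotheses of Theorem \ref{th:abc}, with $|S|\le rE$. Some $X_i/X_1$ is nonconstant, so one of the ratios has degree at least $d$. This is impossible for large $d$.

By Lemma \ref{lem:count}, there are $O(N^{1/2})$ primitive minimal solutions of height at most $N$. Let $\mathcal B$ be the set of their largest coordinates, over all $N$. Then $1\notin\mathcal B$ and $|\mathcal B\cap[1,N]|=O(N^{1/2})$. Every solution in distinct positive integers contains a minimal one, and so has a coordinate divisible by an element of $\mathcal B$.

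Choose $b_0$ with $\sum_{b\in\mathcal B,\,b>b_0}1/b<1/2$, and put $Q=b_0!$. Let $A_1$ consist of the positive integers $n\equiv1\pmod Q$ that have no divisor in $\mathcal B$. In $[1,N]$, this progression contains no multiple of $b$ if $1<b\le b_0$, and at most $N/(Qb)+1$ multiples in any case. So $A_1$ has lower density at least $1/(2Q)$. By construction, $(n^d)_{n\in A_1}$ is $k$-independent.

\smallskip
Step 2: the polynomial $n^d-n$. Suppose that distinct $n_i\in A_1$ satisfy $\sum c_i(n_i^d-n_i)=0$, and that this point lies on a small curve in the corresponding affine hypersurface. On that curve,
\[
c_1X_1^d+\dots+c_rX_r^d+\ell=0,\qquad\ell=-\sum c_iX_i .
\]
No nonempty subsum of the first $r$ terms vanishes identically, since none vanishes at the given point. Passing to complements, we see that no nonempty proper subsum of all $r+1$ terms vanishes identically. Here $|S|\le(r+2)E$. Some $X_i$ is nonconstant, and then $\deg(X_i^d/\ell)\ge d-E$. For large $d$ this contradicts Theorem \ref{th:abc}.

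By Lemma \ref{lem:count}, there are $O(N^{1/2})$ such solutions in $[1,N]^r$. Their largest coordinates form a set of density zero. Removing this set from $A_1$ gives the required $A_0$ for $P(n)=n^d$.

\smallskip
Step 3: generic polynomials. Let $C\subset\C^r$ be a small curve contained in no hyperplane $X_i=X_j$. Consider the functions $\Sigma_j=\sum_ic_iX_i^j$ on its normalization. Choose a point at which some $X_i$ has a pole, say with $X_1$ of the largest order $q\ge1$. Writing $\prod_{i>1}(Z-X_i)=\sum_{l<r}\xi_lZ^l$, we have
\[
\sum_{l<r}\xi_l\,\Sigma_{j+l}=c_1X_1^j\prod_{i>1}(X_1-X_i).
\]
At the chosen point, the right-hand side has pole order at least $qj-rE$, and each $\xi_l$ has pole order at most $rE$. Hence one of $\Sigma_j,\dots,\Sigma_{j+r-1}$ has pole order in the interval $[qj-2rE,\ q(j+r-1)]$.

These intervals are disjoint when $j$ runs over the multiples of $J=2rE+r$. So $\Sigma_0,\dots,\Sigma_d$ span a space of dimension at least $\lfloor d/J\rfloor$. In other words, among the complex polynomials $P$ of degree at most $d$, those for which $\sum c_iP(X_i)$ vanishes on $C$ form a linear subspace of codimension at least $\lfloor d/J\rfloor$.

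The curves $C$ are parametrized by a constructible subset of finitely many Chow varieties, whose dimension is bounded in terms of $k$ and $E$. For large $d$, the union of all these subspaces therefore lies in a proper algebraic subset $\mathcal Z$. Choose a nonzero polynomial $\Delta_d$ that vanishes whenever $P\in\mathcal Z$ or $P(n)-n\in\mathcal Z$.

If $\Delta_d(P)\ne0$, then no solution of $\sum c_iP(n_i)=0$ or of $\sum c_i(P(n_i)-n_i)=0$ in distinct integers lies on a small curve in the corresponding hypersurface. By Lemma \ref{lem:count}, there are $O(N^{1/2})$ such solutions in $[1,N]^r$. Removing their largest coordinates from $\N$ leaves the required set $A_0$ of density one.
\end{proof}

\begin{thebibliography}{HLRW}

\bibitem[AET]{AET} T. Austin, T. Eisner, T. Tao, Nonconventional ergodic averages and multiple recurrence for von Neumann dynamical systems, Pacific J. Math. 250 (2011).

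\bibitem[Be]{Be} V. Bergelson, Weakly mixing PET, Ergodic Theory Dynam. Systems 7 (1987).

\bibitem[BBF]{BBF} M. Bestvina, K. Bromberg, K. Fujiwara, Constructing group actions on quasi-trees and applications to mapping class groups, Publ. Math. IH\'ES 122 (2015).

\bibitem[BKH]{BKH} P. Bikram, S. Kundu, Hariharan G, Non-commutative Wiener--Wintner theorem for amenable group actions, arXiv:2606.30194.

\bibitem[BLZ]{BLZ} J. Blanc, S. Lamy, S. Zimmermann, Quotients of higher dimensional Cremona groups, Acta Math. 226 (2021).

\bibitem[Bo]{Bo} J. Bourgain, Pointwise ergodic theorems for arithmetic sets, Publ. Math. IH\'ES 69 (1989).

\bibitem[Br]{Br} N. Broberg, A note on a paper by R. Heath-Brown: ``The density of rational points on curves and surfaces'', J. Reine Angew. Math. 571 (2004).

\bibitem[BM]{BM} W. D. Brownawell, D. W. Masser, Vanishing sums in function fields, Math. Proc. Cambridge Philos. Soc. 100 (1986).

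\bibitem[CL]{CL} S. Cantat, S. Lamy, Normal subgroups in the Cremona group, Acta Math. 210 (2013).

\bibitem[CHW]{CHW} C. Chen, G. Hong, L. Wang, A noncommutative maximal inequality for ergodic averages along arithmetic sets, arXiv:2408.04374.

\bibitem[CMM]{CMM} M. Clay, J. Mangahas, D. Margalit, Right-angled Artin groups as normal subgroups of mapping class groups, Compos. Math. 157 (2021).

\bibitem[DGO]{DGO} F. Dahmani, V. Guirardel, D. Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, Mem. Amer. Math. Soc. 245 (2017).

\bibitem[FW]{FW} H. Furstenberg, B. Weiss, A mean ergodic theorem for $\frac1N\sum_{n=1}^Nf(T^nx)g(T^{n^2}x)$, in: Convergence in Ergodic Theory and Probability, de Gruyter, 1996.

\bibitem[HB]{HB} D. R. Heath-Brown, The density of rational points on curves and surfaces, Ann. of Math. 155 (2002).

\bibitem[HLRW]{HLRW} G. Hong, W. Li, \'E. Ricard, L. Wang, Noncommutative maximal inequalities for polynomial ergodic averages, arXiv:2610.06455.

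\bibitem[HS]{HS} G. Hong, M. Sun, Noncommutative multi-parameter Wiener--Wintner type ergodic theorem, arXiv:1602.00927.

\bibitem[HW]{HW} G. Hong, L. Wang, Pointwise convergence of noncommutative ergodic averages along the primes, arXiv:2608.30339.

\bibitem[HK]{HK} B. Host, B. Kra, Convergence of polynomial ergodic averages, Israel J. Math. 149 (2005).

\bibitem[JX]{JX} M. Junge, Q. Xu, Noncommutative maximal ergodic theorems, J. Amer. Math. Soc. 20 (2007).

\bibitem[KMT]{KMT} B. Krause, M. Mirek, T. Tao, Pointwise ergodic theorems for non-conventional bilinear polynomial averages, Ann. of Math. 195 (2022).

\bibitem[La]{La} E. C. Lance, Ergodic theorems for convex sets and operator algebras, Invent. Math. 37 (1976).

\bibitem[Le]{Le} A. Leibman, Convergence of multiple ergodic averages along polynomials of several variables, Israel J. Math. 146 (2005).

\bibitem[Li]{Li} S. Litvinov, A non-commutative Wiener--Wintner theorem, Illinois J. Math. 58 (2014).

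\bibitem[OB]{OB} M. O'Brien, Noncommutative Wiener--Wintner type ergodic theorems, arXiv:2106.08906.

\bibitem[Sa]{Sa} P. Salberger, On the density of rational and integral points on algebraic varieties, J. Reine Angew. Math. 606 (2007).

\bibitem[SW]{SW} P. Salberger, T. D. Wooley, Rational points on complete intersections of higher degree, and mean values of Weyl sums, J. Lond. Math. Soc. 82 (2010).

\bibitem[Se]{Se} J.-P. Serre, Trees, Springer, 1980.

\bibitem[Vo]{Vo} J. F. Voloch, Diagonal equations over function fields, Bol. Soc. Brasil. Mat. 16 (1985).

\bibitem[WW]{WW} N. Wiener, A. Wintner, Harmonic analysis and ergodic theory, Amer. J. Math. 63 (1941).

\bibitem[Ye]{Ye} F. J. Yeadon, Ergodic theorems for semifinite von Neumann algebras I, J. London Math. Soc. 16 (1977).

\end{thebibliography}

\end{document}
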